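\documentclass[12pt]{iopart}
\usepackage{amssymb,latexsym}
\begin{document}
\title{Mirror-induced photoluminescence dispersion as a complete probe of spectral inhomogeneity in glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study theoretically the time-resolved photoluminescence of a thin layer of point defects facing a metallic mirror. Existing estimates of inhomogeneity from lifetime dispersion assume a lineshape, a site distribution and a law linking decay rate to emission energy. The mirror makes all three hypotheses unnecessary. With the mirror at rest, we prove that the initial decay rates, as functions of emission energy and mirror distance, determine the two-energy correlation of the single-centre spectra, and hence the homogeneous and inhomogeneous widths. Finitely many distances give the degree of inhomogeneity with a computable error bound. With the mirror moved during the decay, the spectrally integrated signal determines the entire joint distribution of single-centre spectra and non-radiative rates. An example shows that neither a mirror at rest nor the two-energy correlation can do this in general. The uniqueness results hold for an absorbing, dispersive mirror, for randomly oriented dipoles and for any number of independent emitters. The size of the effect is estimated for oxygen deficient centres in silica.
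\end{abstract}
\maketitle

\section{Introduction}
The performance of silica in fibres, ultraviolet optics and microelectronics depends on its point defects, which are identified mainly through their optical bands \cite{skuja}. The width of such a band has two origins. Each centre emits over a range of energies because it is coupled to phonons (\emph{homogeneous} width $\sigma_{ho}$), and different centres emit at different mean energies because they occupy different sites of the glass (\emph{inhomogeneous} width $\sigma_{in}$). Hole burning and site-selective spectroscopy separate the two when a zero phonon line is visible \cite{moerner}, which is often not the case for strongly coupled defects.

D'Amico \etal\ obtained the separation from \emph{luminescence dispersion}, the variation of the lifetime across the band \cite{prb,source}. A related effect of inhomogeneous decay kinetics had been discussed for dyes in frozen solvents \cite{fee}. For the Ge-related Oxygen Deficient Centre of the second type, Ge-ODC(II), the degree of inhomogeneity $\lambda=\sigma_{in}^2/(\sigma_{in}^2+\sigma_{ho}^2)$ was found to be $(78\pm5)$\% for the singlet emission and $(56\pm4)$\% for the triplet one \cite{source}. These values come from a model in which all centres share one Poissonian lineshape and one oscillator strength, their energies have a gaussian distribution, and their decay is purely radiative. The radiative rate is then nearly cubic in the emission energy, and this law converts lifetimes into energies. The source of the disorder may however affect the other parameters too.

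Two other lines of work are close to the present one. Photon correlations give the average autocorrelation of single-emitter spectra in an ensemble \cite{brokmann,cui}. Their recent spectrally filtered version measures the correlation between two emission energies, from which lineshapes and populations are fitted \cite{spicee}. These methods probe second-order statistics, with a contrast inversely proportional to the number of emitters in the focus. On the other hand, the change of lifetime near a mirror \cite{drexhage,cps} is a standard way of measuring quantum yields \cite{chizhik}, and it has given distributions of decay rates in samples with about one emitter per pixel \cite{lunnemann}. It is also known that a broadband emitter responds to the density of optical states averaged over its own homogeneous line \cite{chizhik,nikolaev}, and that this density can be changed within a lifetime \cite{karaveli,casabone}.

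In this paper we invert the effect of the mirror. Our aim is to replace the assumed rate law of \cite{source} by one which is fixed by Maxwell's equations and can be varied at will. This gives the two widths without a model of the defect and, beyond them, the whole statistical distribution of single-centre spectra. To our knowledge neither inversion has been established before.

\section{Experimental Scheme}\label{EXP}
We describe here the arrangement to which the theory applies. No new measurements or simulations are reported.

The defects form a layer of negligible thickness at depth $\delta$ below the surface of a transparent glass of index $n$. A gap of thickness $d$ and index $n_g$ separates the surface from a thick metal, whose permittivity relative to the gap is $\epsilon$, with $\mathrm{Im}\,\epsilon>0$. These optical constants are known continuous functions of the photon energy $E$. The emission lies in a band $B=[E_-,E_+]$ with $E_->0$, on which $k=n_gE/\hbar c$ increases strictly from $k_-$ to $k_+$; we use $E$ and $k$ interchangeably. Put $N=n/n_g$. The gap may be \emph{matched} ($N=1$), as for a glass spacer or an immersion liquid, or \emph{unmatched} ($N>1$ throughout $B$), as for vacuum. In the second case we require $k_+<2k_-$, which both bands of Ge-ODC(II) satisfy. The distance $d$ ranges over a compact interval $J$ of arbitrarily small positive length, lying beyond a distance $d_*$ defined in section \ref{DISC} ($d_*=0$ for a matched gap).

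A centre is described by $z=(\gamma,a)$. Here $\gamma\geq0$ is its non-radiative rate, and the positive measure $a(\rmd E)$ on $B$ is its rate of emission into $\rmd E$ in the bulk glass. Its radiative rate is $|a|=a(B)>0$. The centres excited by a short, weak pulse have a distribution $\mu(\rmd z)$, of which we assume only that $\gamma+|a|$ is bounded. Lineshapes, energies, oscillator strengths and non-radiative rates may thus be distributed and correlated in any way. As in \cite{source}, the centres decay independently, from a relaxed excited state, and do not change during the decay.

The transitions are of electric dipole type. A fraction $\chi$ of the dipole strength of a centre, the same at all energies, lies along the normal to the mirror. Excitation and detection are along this normal, through the glass. We assume that, among the detected centres, $\chi$ is independent of $z$ and has a known distribution, not concentrated at $\chi=1$. This holds in an isotropic glass if the relative geometry of the absorption and emission dipoles is known and common to all centres. Brackets $\langle\cdot\rangle$ denote the average over $\chi$.

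By the golden rule, the decay rate in front of the mirror is
\begin{equation}
w(z,\chi,d)=\gamma+\int_B F(E,\chi,d)\,a(\rmd E),\label{rate}
\end{equation}
where the standard expression for a dipole near a planar structure \cite{cps,novotny} reads
\begin{equation}
F=1+\mathrm{Re}\int_{\mathcal P}\frac{x\,\rme^{2\rmi\xi\delta}}{Nk\xi}\sum_{\nu=s,p}h_\nu\,
\frac{\rho_\nu+r_\nu\rme^{2\rmi xd}}{1+\rho_\nu r_\nu\rme^{2\rmi xd}}\,\rmd x .\label{F}
\end{equation}
The normal wavenumber $x$ in the gap follows the path $\mathcal P$, from $\rmi\infty$ to $0$ and then to $k$. The normal wavenumbers in the glass and in the metal are $\xi=[(N^2-1)k^2+x^2]^{1/2}$ and $\zeta=[(\epsilon-1)k^2+x^2]^{1/2}$, with non-negative real and imaginary parts, and
\begin{eqnarray}
\fl \rho_s=\frac{\xi-x}{\xi+x},\qquad \rho_p=\frac{\xi-N^2x}{\xi+N^2x},\qquad r_s=\frac{x-\zeta}{x+\zeta},\qquad r_p=\frac{\epsilon x-\zeta}{\epsilon x+\zeta},\nonumber\\
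\fl h_s=\frac34(1-\chi),\qquad h_p=\frac{6\chi(k^2-x^2)-3(1-\chi)\xi^2}{4N^2k^2}.\nonumber
\end{eqnarray}
We write $F=F_\infty+m$, where $F_\infty$ is the value without the metal ($r_\nu=0$). If the mirror follows a path $d(t)$, slowly on the scale of the optical round trip, the signal is
\begin{equation}
L(\rmd E,t)=\eta(E)\int\mu(\rmd z)\,a(\rmd E)\left\langle\exp\left[-\int_0^t w(z,\chi,d(t'))\,\rmd t'\right]\right\rangle .\label{signal}
\end{equation}
The known positive factor $\eta$ contains the instrumental response and the standing-wave factors at the times of excitation and detection.\footnote{A perfect conductor ($r_s=-1$, $r_p=1$) is used below as an idealization. The same proofs apply to it; its isolated standing-wave nodes are avoided, or filled in by continuity in $d$.}

\section{Results}\label{RES}
The widths are defined through the \emph{pair spectrum}
\begin{equation}
C(\rmd E,\rmd E')=\int\mu(\rmd z)\,a(\rmd E)\,a(\rmd E').\label{pair}
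\end{equation}
After normalization, $C$ is the law of two energies drawn independently from the same centre, the centres being weighted by $|a|^2$. With this weight, the mean variance of a single-centre spectrum and the variance of its first moment are
\begin{equation}
\sigma_{ho}^2=\frac12\,\overline{(E-E')^2},\qquad \sigma_{in}^2=\mathrm{Cov}(E,E').\label{widths}
\end{equation}
Their sum $\sigma_{tot}^2$, assumed non-zero, is the variance of $E$. Thus $\lambda$ is the correlation coefficient of $E$ and $E'$, much as in two-dimensional spectroscopy \cite{kwak}. If $C$ is first divided by $E^3E'^3$, equation (\ref{widths}) returns, for the model of \cite{source}, exactly the two widths fitted there.

Without a mirror, $\lambda$ cannot be found unless something is assumed about the rates. Indeed, split the spectrum of a centre into parts, $a=\sum_y a_y$, and replace the centre, with probability $|a_y|/|a|$, by one with spectrum $a_y|a|/|a_y|$ and the same $\gamma$. The rates and the mean spectrum are unchanged, and so is the bulk signal at all energies and times. Yet $\lambda$ can be raised in this way to any value up to 1. The mirror removes the ambiguity, as the following four statements show. They are proved in section \ref{DISC}.

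\medskip\noindent\textbf{(I)} \emph{Let the mirror be at rest during each decay, and let $\Gamma(E,d)=-\partial_t\ln L|_{t=0}$ be the initial decay rate. The initial spectrum $I(\rmd E)=\int\mu(\rmd z)\,a(\rmd E)$ and the rates $\Gamma(E,d)$ for $d\in J$ determine $C$, and hence $\sigma_{ho}$, $\sigma_{in}$ and $\lambda$.}
\medskip

The statement rests on the exact linear relation
\begin{equation}
[\Gamma(E,d)-\Gamma(E,\infty)]\,I(\rmd E)=\int_{E'\in B}\langle m(E',\chi,d)\rangle\,C(\rmd E,\rmd E').\label{linear}
\end{equation}
The spectrograph resolves $E$, while the oscillation of $m$ with $d$ resolves $E'$. The mirror thus acts as a Fourier spectrometer for the very centres that were seen to emit at $E$. The factor $\eta$ cancels in $\Gamma$, and $\gamma$ cancels in the difference.

Only finitely many distances $d_j$ are available in practice. Choose real weights $u_j$ and $u_j'$, each set summing to zero, and define
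\begin{eqnarray}
\fl \varphi(E)=\sum_ju_j\langle F(E,\chi,d_j)\rangle,\qquad X(E)=\frac{1}{\varphi(E)}\sum_ju'_j\langle F(E,\chi,d_j)\rangle,\nonumber\\
\fl U(\rmd E)=\varphi(E)\sum_ju_j\Gamma(E,d_j)I(\rmd E),\qquad U'(\rmd E)=\varphi(E)\sum_ju'_j\Gamma(E,d_j)I(\rmd E).\nonumber
\end{eqnarray}
The weights are chosen to make $\varphi$ positive and nearly constant, and $X$ close to $E$. The scale of $I$ is fixed by $\int U=1$, and $s(f)$ denotes the standard deviation of $f(E)$ under $U$.

\medskip\noindent\textbf{(II)} \emph{If $\varphi>0$ on $B$ and $s(X)>0$, then for every population}
\begin{equation}
\fl \widehat\lambda=\frac{\int X\,U'-\left(\int X\,U\right)^2}{s(X)^2}\qquad\mbox{\emph{satisfies}}\qquad
|\widehat\lambda-\lambda|\leq\left(\frac{\max\varphi}{\min\varphi}\right)^2-1+\frac{s(X-E)}{s(X)}.\label{bound}
\end{equation}
\emph{The bound involves only known or measured quantities, and it can be made arbitrarily small with finitely many distances in $J$.}
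\medskip

The pair spectrum is only the second moment of the population. All higher moments become accessible if the mirror moves while the centres are excited. Fix $d_0\in J$ and a round trip which starts at $d_0$ and covers $J$. After the pulse the mirror makes this trip, possibly slowed down by a factor $\theta\geq1$, and stops on the way for times $t_1,\ldots,t_M$ at positions $d_1,\ldots,d_M$. The total intensity $S$ is recorded on its return to $d_0$.

\medskip\noindent\textbf{(III)} \emph{The intensities $S$, for all such sequences of stops, determine $\mu$.}
\medskip

No spectral resolution is needed in (III). It gives, for instance, the distribution of the homogeneous width from site to site, its correlation with energy, oscillator strength and quantum yield, and the widths (\ref{widths}) under any weighting of the centres. The motion cannot be dispensed with in general.

\medskip\noindent\textbf{(IV)} \emph{For a perfect conductor and a matched gap, there are two different populations which give the same signal (\ref{signal}) at all energies, times and fixed distances. They also have the same pair spectrum, under any weighting by lifetime.}

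\section{Discussion}\label{DISC}
Statements (I)--(III) follow from one property of the mirror, which we establish first. Expanding (\ref{F}) in multiple reflections gives
\begin{eqnarray}
m=\mathrm{Re}\sum_{j\geq1}\int_{\mathcal P}G_j(k,\chi,x)\,\rme^{2\rmi jxd}\,\rmd x,\label{series}\\
G_j=\frac{x\,\rme^{2\rmi\xi\delta}}{Nk\xi}\sum_\nu h_\nu(1-\rho_\nu^2)(-\rho_\nu)^{j-1}r_\nu^j .\nonumber
\end{eqnarray}
For a matched gap $\rho_\nu=0$ and $\xi=x$, so only $j=1$ occurs. The estimates below are uniform in $k$ and $\chi$, by compactness.

Since $\mathrm{Im}\,\epsilon>0$, neither $\zeta$ nor the denominators of $r_\nu$ vanish for real or imaginary $x$. Hence the $r_\nu$ are bounded on $\mathcal P$, and all $G_j$ are holomorphic in $x$ in a common neighbourhood of $[0,k_+]$. Moreover $|r_\nu(0)|=1$, so that $|r_\nu(\rmi y)|\leq\rme^{2yd_*}$ for some $d_*\geq0$ and all $y\geq0$. This defines $d_*$ for an unmatched gap.

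For such a gap, on $0\leq x\leq k$ we have $|r_\nu|\leq1$, $1-\rho_\nu^2=O(x)$ and $|\rho_\nu|\leq\rme^{-bx}$ for some $b>0$. Therefore $|G_j|\leq\mathrm{const}\cdot x^2\rme^{-b(j-1)x}$. On $x=\rmi y$ we have $|\rho_\nu|\leq1$, and the sum of the moduli of the integrands in (\ref{series}) is at most
\[
\mathrm{const}\cdot\frac{y(1+y^2)}{|\xi|\,[\rme^{2y(\mathrm{Re}\,d-d_*)}-1]},
\]
which is integrable in $y$. The sum of integrals thus converges absolutely for $\mathrm{Re}\,d>d_*$ and $|\mathrm{Im}\,d|<b/4$. For a matched gap the single integral converges for $\mathrm{Re}\,d>0$. In both cases $m$ is continuous in $k$, analytic in $d>d_*$, and bounded when $d$ stays away from $d_*$. It tends to zero as $d\to\infty$, by the Riemann--Lebesgue lemma. Finally, at normal incidence
\begin{equation}
G_1(k,\chi,k)=(1-\chi)\,g(k),\qquad g(k)=\frac{6\,\rme^{2\rmi Nk\delta}}{N(N+1)^2k}\,\frac{1-\sqrt\epsilon}{1+\sqrt\epsilon}\neq0 .\label{diag}
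\end{equation}

The property we need is the following.

\medskip\noindent\textbf{(P)} \emph{If a finite signed measure $D$ on $B^M$ satisfies}
\begin{equation}
\int\left\langle m(k_1,\chi,d_1)\cdots m(k_M,\chi,d_M)\right\rangle D(\rmd k_1,\ldots,\rmd k_M)=0\label{null}
\end{equation}
\emph{for all $d_1,\ldots,d_M\in J$, then $D=0$.}
\medskip

The first step of the proof isolates the propagating waves that are reflected once. Let $D_1$ be a finite complex measure in the variables $(k,\chi)$, with $\int m\,D_1=0$ for all $d\in J$. We claim that
\begin{equation}
V(x)\equiv\int_{k>x}G_1(k,\chi,x)\,D_1(\rmd k,\rmd\chi)=0\qquad\mbox{for all }x>0.\label{V}
\end{equation}
By analyticity $\int m\,D_1=0$ for all $d>d_*$. Write the real part in (\ref{series}) as half the sum of the expression and its conjugate, and rescale $x$ by $j$ in each term. This gives
\begin{equation}
\int_{-\infty}^{\infty}f(x)\,\rme^{2\rmi xd}\,\rmd x+\int_0^\infty\rme^{-2yd}\,h(\rmd y)=0,\qquad d>d_*,\label{split}
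\end{equation}
where $f$ is integrable, the second integral converges absolutely, and for $x>0$
\[
f(x)=\sum_{j\geq1}\frac1j\int_{k>x/j}G_j(k,\chi,x/j)\,D_1(\rmd k,\rmd\chi).
\]
For a matched gap $f=V$ on $x>0$. For an unmatched gap, and $0<x<2k_-$, the restriction $k>x/j$ is void when $j\geq2$. In a complex neighbourhood of this interval both $|\rho_\nu(x/j)|$ and $|r_\nu(x/j)|$ are at most $1+\mathrm{const}/j$, so the terms with $j\geq2$ are holomorphic and uniformly $O(j^{-3})$. In either case, therefore, $f-V$ is analytic on an interval $(0,x_*)$ with $x_*>k_+$, while $V=0$ beyond $k_+$.

Fix $d'>d_*$ and take the Laplace transform of (\ref{split}) in the variable $2(d-d')>0$. For $\mathrm{Re}\,q>0$,
\begin{equation}
\fl \Phi(q)\equiv\int_0^{k_+}\frac{V(x)\rme^{2\rmi xd'}}{q-\rmi x}\,\rmd x
=-\int_{-\infty}^\infty\frac{[f(x)-V(x)]\rme^{2\rmi xd'}}{q-\rmi x}\,\rmd x-\int_0^\infty\frac{\rme^{-2yd'}}{q+y}\,h(\rmd y),\label{cauchy}
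\end{equation}
where $V$ is set to zero for $x\leq0$. Take $0<x_0<k_+<x_1<x_*$. The right-hand side continues analytically into a thin rectangle around the segment from $\rmi x_0$ to $\rmi x_1$: the first integral has an analytic density there, so its contour can be displaced, and the second is singular only for real $q\leq0$. The function $\Phi$ is holomorphic off the segment from $0$ to $\rmi k_+$. It therefore agrees with this continuation in the part of the rectangle above $\rmi k_+$ and, by the identity theorem, in its whole left half. Hence $\Phi$ has no jump across the imaginary axis in the rectangle. But the jump at $\rmi x$ is $2\pi V(x)\rme^{2\rmi xd'}$ for almost every $x$. Since $x_0$ is arbitrary and $V$ is continuous from the right, (\ref{V}) follows.

In the second step we apply (\ref{V}) to each of the distances in (\ref{null}) in turn, absorbing the other factors into $D_1$. We obtain, for all positive $x_1,\ldots,x_M$,
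\begin{equation}
\fl \int_{k_1>x_1,\ldots,k_M>x_M}K(\mathbf k,\mathbf x)\,D(\rmd\mathbf k)=0,\qquad
K(\mathbf k,\mathbf x)=\Big\langle\prod_{j=1}^M G_1(k_j,\chi,x_j)\Big\rangle .\label{volterra}
\end{equation}
This is a Volterra equation, with a kernel which is smooth in $\mathbf x$. By (\ref{diag}), $|K(\mathbf k,\mathbf k)|=\langle(1-\chi)^M\rangle\prod_j|g(k_j)|$ has a positive lower bound $K_0$.

Multiply (\ref{volterra}) by $\partial_1\cdots\partial_M\psi(\mathbf x)$, where $\psi$ is smooth and vanishes near the faces $x_j=0$, and integrate by parts in each variable. The result is
\[
\fl \int D(\rmd\mathbf k)\Big[K(\mathbf k,\mathbf k)\psi(\mathbf k)+\sum_{A\neq\emptyset}(-1)^{|A|}\int\psi(\mathbf x)\,\partial_AK(\mathbf k,\mathbf x)\prod_{j\in A}\rmd x_j\Big]=0 .
\]
Here $A$ runs over subsets of $\{1,\ldots,M\}$, $\partial_A=\prod_{j\in A}\partial/\partial x_j$, and $x_j$ ranges over $(0,k_j)$ for $j\in A$ and equals $k_j$ otherwise. Suppose $|\psi(\mathbf x)|\leq\exp(\Lambda\sum x_j)$ with $\Lambda\geq1$. Each integration gains a factor $1/\Lambda$, so the sum over $A$ is at most $(K_1/\Lambda)\exp(\Lambda\sum k_j)$, with $K_1$ independent of $\psi$ and $\Lambda$. Taking the supremum over $\psi$ gives
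\[
K_0\int\rme^{\Lambda\sum k_j}\,|D|(\rmd\mathbf k)\leq\frac{K_1}{\Lambda}\int\rme^{\Lambda\sum k_j}\,|D|(\rmd\mathbf k).
\]
For large $\Lambda$ this forces $D=0$, and (P) is proved.

We now prove (I). Differentiating (\ref{signal}) at $t=0$ gives
\begin{equation}
\Gamma(E,d)\,I(\rmd E)=\int\mu(\rmd z)\,a(\rmd E)\Big[\gamma+\int\langle F(E',\chi,d)\rangle\,a(\rmd E')\Big].\label{slope}
\end{equation}
The integral of (\ref{slope}) over any set $B'$ of emission energies is analytic in $d$. Its values on $J$ therefore fix its limit for $d\to\infty$, and subtracting this limit gives (\ref{linear}). If two populations produce the same data, the difference of their measures $C(B',\rmd E')$ satisfies (\ref{null}) with $M=1$. It vanishes by (P), for every $B'$.

To prove (II), note that the weights sum to zero, so that $\gamma$ drops out of (\ref{slope}). Then $U$ is the marginal of the probability measure $\widetilde C=\varphi(E)\varphi(E')C$, and $\int X\,U'$ is the mean of $X(E)X(E')$ under $\widetilde C$. Now $\widetilde C$ is the pair spectrum of centres with spectra $\varphi a$. For any function $f(E)$, the correlation coefficient of $f(E)$ and $f(E')$ is thus the fraction of the variance of $f$ due to differences between centres. In the space of square-integrable functions of $(z,E)$, it equals $\cos^2\beta_f$, where $\beta_f$ is the angle between $f-\overline f$ and the subspace of functions of $z$ alone. In particular $\widehat\lambda=\cos^2\beta_X$.

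We may assume $s(X-E)<s(X)$, since otherwise (\ref{bound}) is trivial. The angle between $X-\overline X$ and $E-\overline E$ is then acute, with sine at most $s(X-E)/s(X)$. Writing $\lambda'=\cos^2\beta_E$, we get
\[
|\widehat\lambda-\lambda'|\leq|\sin(\beta_X-\beta_E)|\leq s(X-E)/s(X).
\]
On the other hand, by (\ref{widths}),
\[
1-\lambda=\frac{\int(E-E')^2\,C}{2\min_e\int(E-e)^2\,C},
\]
and $1-\lambda'$ is the same ratio with $\widetilde C$ in place of $C$. The two ratios differ at most by the factor $R=(\max\varphi/\min\varphi)^2$. Hence $|\lambda'-\lambda|\leq R-1$, which proves (\ref{bound}).

It remains to see that the bound can be made small. If a measure on $B$ annihilates all differences $\langle F(\cdot,\chi,d)-F(\cdot,\chi,d')\rangle$ with $d,d'\in J$, its integral against $\langle m\rangle$ is constant on $J$. By analyticity and the limit $d\to\infty$ the constant is zero, so the measure vanishes by (P). By the Hahn--Banach theorem, finite combinations of these differences approximate $1$ and $E$ uniformly on $B$, as required.

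For (III), put $W(z)=\int\eta(E)\,a(\rmd E)$. This is a known positive function, the same for all sequences because excitation and detection take place at $d_0$. From (\ref{signal}),
\begin{equation}
S=\int\mu(\rmd z)\,W(z)\Big\langle\exp\Big[-\theta\,w_{\rm trip}-\sum_{j=1}^Mt_j\,w(z,\chi,d_j)\Big]\Big\rangle ,\label{S}
\end{equation}
where $w_{\rm trip}(z,\chi)$ is the time integral of $w$ over the basic round trip. The rates are bounded, so $S$ is an entire function of $(\theta,t_1,\ldots,t_M)$. Its values for $\theta\geq1$, $t_j\geq0$ thus determine its derivatives at the origin, among which are the moments $\int\mu\,W\langle\prod_jw(z,\chi,d_j)\rangle$. These are analytic in each $d_j$, and so they are also known when some of the $d_j$ are infinite. Taking differences, we know
\begin{equation}
\int\mu(\rmd z)\,W(z)\Big\langle w_\infty^l\prod_{j=1}^M\int m(k_j,\chi,d_j)\,a(\rmd k_j)\Big\rangle\label{moments}
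\end{equation}
for all $l,M\geq0$, where $w_\infty=\gamma+\int F_\infty\,a$.

Let $\mu$ and $\mu'$ give the same data, and put $\Delta=W(\mu-\mu')$. We show by induction on $l$ that, for all $M\geq0$,
\begin{equation}
D_{l,M}=\int\Delta(\rmd z)\,\gamma^l\,a(\rmd k_1)\cdots a(\rmd k_M)=0 .\label{induction}
\end{equation}
Expand $w_\infty^l$ in the difference of the two expressions (\ref{moments}). At fixed $\chi$, each term containing $\gamma^{l'}$ with $l'<l$ is an integral against $D_{l',M+l-l'}$, which vanishes by the induction hypothesis. There are no such terms for $l=0$. The remaining term is (\ref{null}) with $D=D_{l,M}$, so (\ref{induction}) follows from (P), or directly if $M=0$.

Consequently $\Delta$ annihilates all polynomials in $\gamma$ and in the integrals $\int f\,a$, with $f$ continuous. These polynomials separate the points of the set $\{\gamma+|a|\leq\mathrm{const}\}$, which is compact for the weak convergence of measures. By the Stone--Weierstrass theorem $\Delta=0$, and since $W>0$ we conclude that $\mu=\mu'$. The use of several time intervals to correlate the rates of one emitter is familiar from multidimensional kinetics \cite{berg}. Here the mirror makes each interval probe a different projection of the spectrum.

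For a perfect conductor and a matched gap, with $d$ measured from the layer and $\vartheta=2kd$, equation (\ref{F}) reduces to
\begin{equation}
\fl m=\int_0^1(\alpha+\beta v^2)\cos(\vartheta v)\,\rmd v=(\alpha+\beta)\frac{\sin\vartheta}{\vartheta}+2\beta\left(\frac{\cos\vartheta}{\vartheta^2}-\frac{\sin\vartheta}{\vartheta^3}\right),\label{ideal}
\end{equation}
where $\alpha=(9\chi-3)/4$ and $\beta=-3(1+\chi)/4$. To prove (IV), take five wavenumbers in $B$ which are integer multiples of some $k_0$, and let $\mathbf F=(F_1,\ldots,F_5)$ be the corresponding factors $1+m$. Each $F_j$ is a polynomial in $\chi$, $1/d$ and $\rme^{\pm2\rmi k_0d}$. The monomials of degree $l$ in the $F_j$ therefore span a space of dimension $O(l^3)$, while their number grows as $l^4$. Hence there is a non-zero real homogeneous polynomial $Q$ with $Q(\mathbf F)=0$ for all $\chi$ and $d$. The limit $d\to\infty$ gives $Q(1,\ldots,1)=0$.

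Consider centres with $\gamma=0$ which emit only in these five lines, at rates $\mathbf a=(a_1,\ldots,a_5)$. Choose two non-negative, compactly supported densities of $\mathbf a$ whose difference is $Q(\partial)^3\psi$, where $\psi\neq0$ is smooth with compact support in the region $a_j>0$. Their Laplace transforms differ by $Q(\mathbf y)^3\widehat\psi(\mathbf y)$. This function is not identically zero, but its first and second derivatives vanish wherever $Q$ does. The first derivatives at $\mathbf y=t\mathbf F$, averaged over $\chi$, give the differences between the line intensities at time $t$. The second derivatives at $\mathbf y=t(1,\ldots,1)$ give the differences between the pair spectra weighted by $\rme^{-t|a|}$, which fix all other weightings by lifetime. This proves (IV). Table \ref{summary} collects the results.

\begin{table}
\caption{\label{summary}Information contained in the ensemble luminescence when no model of the defect is assumed.}
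\begin{indented}
\item[]\begin{tabular}{@{}lll}
\br
Arrangement & Determined & Not determined in general\\
\mr
Bulk sample & Ensemble spectrum $I$ & $\sigma_{ho}$, $\sigma_{in}$, $\lambda$\\
Mirror at rest & Pair spectrum $C$; $\sigma_{ho}$, $\sigma_{in}$, $\lambda$ & Distribution $\mu$\\
Moving mirror & Distribution $\mu$ & ---\\
\br
\end{tabular}
\end{indented}
\end{table}

In the geometry of (\ref{ideal}), with constant $n$, the inversion for $\lambda$ can also be written in closed form. Put $\kappa=3k_+$ and, for odd $j\geq1$,
\[
\fl d_j=\frac{j\pi}{2\kappa},\qquad b_j=\frac{24\sin(j\pi/2)\sin(j\pi/6)}{\pi^2j^2},\qquad b'_j=\frac{4\kappa}{\pi^2j^2}-\frac{\kappa b_j}{2}.
\]
The Fourier series of a trapezoidal and of a triangular wave give $\sum b_j\cos(2xd_j)=1$ and $\sum b_j'\cos(2xd_j)=-x$ for $0\leq x\leq k_+$. Inserting $x=kv$ in (\ref{ideal}) yields
\begin{equation}
\fl \sum_jb_j\langle m(k,\chi,d_j)\rangle=2\langle\chi\rangle-1,\qquad
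\sum_jb'_j\langle m(k,\chi,d_j)\rangle=\frac{9-15\langle\chi\rangle}{16}\,k .\label{closed}
\end{equation}
For $\langle\chi\rangle<1/2$, and with the mirror-free sample as reference, these weights can be rescaled to give $\varphi=1$ and $X=E$ exactly, so that $\widehat\lambda=\lambda$. They are absolutely summable. A small uniform error in the measured rates therefore causes at most a proportional error in $\lambda$.

We finally turn to Ge-ODC(II). The figures in this paragraph and the next are first-order estimates in the relative bandwidth, based on the data of \cite{source}. A Poissonian lineshape is the convolution of two narrower Poissonians. The splitting described in section \ref{RES} can thus transfer a shift $y$ from the homogeneous to the inhomogeneous part, provided that the oscillator strength changes by the relative amount $-3y/E$. For the triplet band, with $E=3.08$ eV and $\sigma_{tot}=188$ meV, raising $\lambda$ from 56\% to 78\% requires a spread in $y$ of 88 meV. A suitably correlated spread of about 9\% in the triplet oscillator strength would therefore remove the difference between triplet and singlet, and leave the bulk data unchanged. This does not show that the reported difference is wrong, but it shows the value of a test independent of the model.

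The test is of the same order of magnitude as the effect already observed. For a gaussian pair spectrum, the mean of $E'$ at given $E$ has slope $\lambda$. At unit quantum yield and small $\langle m\rangle$, equation (\ref{linear}) then adds $\lambda\vartheta\,\partial_\vartheta\langle m\rangle$ to the logarithmic slope $\partial\ln\Gamma/\partial\ln E$, whose bulk value in the model of \cite{source} is $3\lambda$. For parallel absorption and emission dipoles and unpolarized light, $\langle\chi\rangle=1/7$. At the emission antinode $\vartheta=3\pi$, about 200 nm from the mirror, equation (\ref{ideal}) gives $\langle m\rangle=0.02$ and $\vartheta\,\partial_\vartheta\langle m\rangle=1.23$. Across the 0.44 eV width of the triplet band, the additional variation of the rate is about 10\% if $\lambda=56$\% and 14\% if $\lambda=78$\%. The bulk variation measured in \cite{source} is about 20\%.

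Some limits should be stressed. The layer must be thin compared with $1/(2Nk)$, about 20 nm for the triplet band, so a doped film is needed in place of a bulk sample. Statements (I) and (II) apply to both bands, given a pulse and a time resolution well below the lifetime. Statement (III) allows any finite speed of the mirror, but a useful signal requires motion within a few lifetimes. This is realistic for the 114 $\mu$s triplet emission, where 200 nm in 20 $\mu$s means 1 cm/s, but not for the nanosecond singlet. Moreover, (III) is a uniqueness statement for exact data. We have not bounded its sensitivity to noise, which must be expected to grow with the order of the moments. The bound (\ref{bound}) likewise does not include measurement noise, which enters linearly in $U$ and $U'$ through the chosen weights.

\section{Conclusions}\label{CONCL}
We have analysed the luminescence dispersion induced by a mirror on a disordered ensemble of defects. With the mirror at rest it determines the homogeneous and inhomogeneous widths, whatever the lineshapes, site distribution, oscillator strengths and non-radiative rates, and finitely many distances give the degree of inhomogeneity with a controlled error. With the mirror in motion it determines the whole distribution of single-centre spectra and non-radiative rates, which neither fixed mirrors nor pair correlations can do in general. Only the average intensity of the ensemble is needed. For oxygen deficient centres in silica, the estimated effect is large enough to offer a model-independent test of whether the triplet emission is less inhomogeneous than the singlet one.

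\section*{References}
\begin{thebibliography}{99}
\bibitem{skuja} Skuja L 1998 \emph{J. Non-Cryst. Solids} \textbf{239} 16
\bibitem{moerner} Moerner W E (ed) 1988 \emph{Persistent Spectral Hole-Burning: Science and Applications} (Berlin: Springer)
\bibitem{prb} D'Amico M, Messina F, Cannas M, Leone M and Boscaino R 2008 \emph{Phys. Rev. B} \textbf{78} 014203
\bibitem{source} D'Amico M, Messina F, Cannas M, Leone M and Boscaino R 2008 Photoluminescence dispersion as a probe of structural inhomogeneity in silica \emph{Preprint} arXiv:0809.1727
\bibitem{fee} Fee R S, Milsom J A and Maroncelli M 1991 \emph{J. Phys. Chem.} \textbf{95} 5170
\bibitem{brokmann} Brokmann X, Marshall L and Bawendi M 2009 \emph{Opt. Express} \textbf{17} 4509
\bibitem{cui} Cui J \etal\ 2013 \emph{Nat. Chem.} \textbf{5} 602
\bibitem{spicee} Horowitz J R, Tye O J, Nix O M, Tan S, Chang H, Min J H, Kim T and Bawendi M G 2026 Single-emitter spectra from an ensemble \emph{Preprint} arXiv:2602.02757
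\bibitem{drexhage} Drexhage K H 1970 \emph{J. Lumin.} \textbf{1--2} 693
\bibitem{cps} Chance R R, Prock A and Silbey R 1978 \emph{Adv. Chem. Phys.} \textbf{37} 1
\bibitem{chizhik} Chizhik A I, Gregor I, Ernst B and Enderlein J 2013 \emph{ChemPhysChem} \textbf{14} 505
\bibitem{lunnemann} Lunnemann P, Rabouw F T, van Dijk-Moes R J A, Pietra F, Vanmaekelbergh D and Koenderink A F 2013 \emph{Preprint} arXiv:1308.0930
\bibitem{nikolaev} Nikolaev I S, Lodahl P and Vos W L 2008 \emph{J. Phys. Chem. C} \textbf{112} 7250
\bibitem{karaveli} Karaveli S, Weinstein A J and Zia R 2013 \emph{Nano Lett.} \textbf{13} 2264
\bibitem{casabone} Casabone B \etal\ 2021 \emph{Nat. Commun.} \textbf{12} 3570
\bibitem{novotny} Novotny L and Hecht B 2006 \emph{Principles of Nano-Optics} (Cambridge: Cambridge University Press) ch 10
\bibitem{kwak} Kwak K, Park S, Finkelstein I J and Fayer M D 2007 \emph{J. Chem. Phys.} \textbf{127} 124503
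\bibitem{berg} van Veldhoven E, Khurmi C, Zhang X and Berg M A 2007 \emph{ChemPhysChem} \textbf{8} 1761
\end{thebibliography}
\end{document}
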